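\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Br}{\operatorname{Br}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Bernstein polynomials and phase transition]{Bernstein polynomials and phase transition in UHF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thomsen's theorem that every UHF algebra carries a generalized gauge action whose KMS simplexes are mutually non-isomorphic. The arrows of the Bratteli diagram, and the potential on them, are read off from the coefficients of Bernstein polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Consider a flow $\alpha$ on a unital $C^*$-algebra, that is, a continuous one-parameter group of automorphisms. Its equilibrium states at inverse temperature $\beta\in\mathbb R$ are the $\beta$-KMS states: the states $\omega$ with
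\begin{equation}\label{KMS}
\omega(ab)=\omega(b\,\alpha_{i\beta}(a))
\end{equation}
whenever $a$ and $b$ are $\alpha$-analytic, \cite{BR}. They form a weak* compact convex set $S^\alpha_\beta$. It has been known since \cite{BEH} and \cite{BEK} that $S^\alpha_\beta$ can depend on $\beta$ in a very irregular way, and flows on AF algebras which preserve a tower of finite dimensional subalgebras were studied from this angle by Kishimoto, \cite{Ki}. In \cite{Th1} Thomsen showed that the sets $S^\alpha_\beta$ can all be different even when the algebra is UHF and the flow is a generalized gauge action, meaning that it comes from a real function on the arrows of a Bratteli diagram.

Thomsen's proof begins with Blackadar's realization of Choquet simplexes as trace spaces of simple AF algebras. The diagrams of these algebras are telescoped and glued together so that the convergence of certain power series decides which simplexes are present at a given $\beta$. The result is then transported to the UHF algebra. This requires an approximate intertwining of cones for one sign of $\beta$, a uniqueness criterion for products of positive matrices for the other sign, a tensor product to combine the two, and Choquet theory to return from cones to simplexes. The method was extended to ground states in \cite{Th2}. Later Elliott and Thomsen, \cite{ET}, determined all bundles of KMS simplexes for flows on simple unital AF algebras. Their proof rests on the classification of simple $C^*$-algebras, and it does not assert that the flows are generalized gauge actions.

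Here we construct the action directly on the UHF algebra. A bundle of arrows with integer potentials contributes a polynomial in $e^{-\beta}$ to the KMS condition. Its value at $\beta=0$ is the number of arrows, and only these numbers affect the algebra. Bernstein's approximation theorem allows us to prescribe the behaviour at $0$ and away from $0$ independently, for both signs of $\beta$ at once. It follows that \emph{every} projective system of stochastic matrices which depends continuously on $\beta\neq0$ describes the KMS states of a generalized gauge action on any given UHF algebra, cf. Theorem \ref{realize}. It then remains to write down one such system, and we obtain Theorem 1.1 of \cite{Th1}:

\begin{thm}[Thomsen]\label{main}
Every UHF algebra $U$ admits a generalized gauge action $\alpha$ with the following properties.
\begin{itemize}
\item $S^\alpha_\beta$ is an infinite dimensional Bauer simplex for each $\beta\neq0$.
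\item If $\beta,\beta'\in\mathbb R$ are distinct, there is no affine homeomorphism from $S^\alpha_\beta$ onto $S^\alpha_{\beta'}$.
\end{itemize}
\end{thm}

Our potential is integer-valued, so $\alpha$ is in addition $2\pi$-periodic. Apart from basic facts on AF algebras, KMS states and measures on compact spaces, the proof uses only Bernstein's theorem. It ends with Section \ref{variation}. Section \ref{faces} is a supplement which recovers the other realization theorems for UHF algebras in \cite{Th1} in a slightly sharper form.

Several ingredients are taken from earlier work, although we prove them all. Proposition \ref{states} is a normalized form of Proposition 3.4 in \cite{Th1}; see also \cite{Sa} and \cite{Ki}. Lemma \ref{uhf} isolates a device from the proof of Lemma 5.1 in \cite{Th1}, and Lemma \ref{perturb} is a stochastic version of the intertwining in Lemma 5.2 there. The idea of distinguishing the simplexes by the components of a one-point compactification is also Thomsen's. Polynomials on $[0,1]$ were used to prescribe temperatures in \cite{BEH}, and Christensen and Vaes approximate functions of $\beta$ by quotients of exponential sums in their construction of flows on crossed products, \cite{CV}. What we add is Lemma \ref{bernstein} and Theorem \ref{realize}, together with the explicit matrices which replace the gluing of diagrams.

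\section{Bratteli diagrams and potentials}

A Bratteli diagram $\Br$ consists of disjoint non-empty finite sets $V_0=\{v_0\}$, $V_1,V_2,\dots$ of vertices and, for each $n\geq1$, finitely many arrows from $V_{n-1}$ to $V_n$. Every vertex emits an arrow, and every vertex other than $v_0$ receives one. Let $\mathcal P_w$ be the set of paths from $v_0$ to the vertex $w$, and let $M_w$ be the full matrix algebra with matrix units $E_{\mu,\nu}$, $\mu,\nu\in\mathcal P_w$. The algebra $\mathbb F_n=\bigoplus_{w\in V_n}M_w$ is embedded in $\mathbb F_{n+1}$ by
\begin{equation}\label{embed}
E_{\mu,\nu}=\sum_a E_{\mu a,\nu a},
\end{equation}
where $a$ runs over the arrows leaving the common endpoint of $\mu$ and $\nu$. The inductive limit is the $C^*$-algebra $AF(\Br)$.

A \emph{potential} is a real function $F$ on the arrows. We write $F(\mu)$ for its sum along a path $\mu$. The formula
$$
\alpha^F_t(E_{\mu,\nu})=e^{it(F(\mu)-F(\nu))}E_{\mu,\nu}
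$$
defines a flow on $AF(\Br)$. On $\mathbb F_n$ it equals $\Ad e^{itH_n}$, where $H_n=\sum_\mu F(\mu)E_{\mu,\mu}$ with $\mu$ ranging over the paths from $v_0$ to $V_n$. As in \cite{Th1}, a \emph{generalized gauge action} is a flow conjugate to some $\alpha^F$.

A UHF algebra is an infinite tensor product $\bigotimes_{i=1}^\infty M_{d_i}(\mathbb C)$ with all $d_i\geq2$. We shall recognize it as follows.

\begin{lemma}\label{uhf}
Suppose that for all $n\geq1$ the number of arrows from $v\in V_{n-1}$ to $w\in V_n$ is a number $N_v$ which does not depend on $w$. Put $D_n=\sum_{v\in V_{n-1}}N_v$. Then $AF(\Br)\simeq\bigotimes_{n=1}^\infty M_{D_n}(\mathbb C)$.
\end{lemma}

\begin{proof}
By induction $\#\mathcal P_w=D_1\cdots D_n$ for all $w\in V_n$. The representations of $\mathbb F_{n-1}$ in the summands $M_w$ of $\mathbb F_n$ have the same multiplicities and are therefore unitarily equivalent. Hence $\mathbb F_{n-1}\subseteq B_n\subseteq\mathbb F_n$, where $B_n$ is a unitary conjugate of the diagonal copy of $M_{D_1\cdots D_n}(\mathbb C)$ in $\mathbb F_n$. Thus $AF(\Br)$ is the closure of the increasing union of the unital subalgebras $B_n$.
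\end{proof}

\section{KMS states and stochastic matrices}

A matrix is \emph{stochastic} when each of its columns is a probability vector. We give vectors the $l^1$-norm. The operator norm of a matrix is then the largest norm of a column, and stochastic matrices have norm $1$. A \emph{stochastic system} over non-empty finite sets $V_0=\{v_0\},V_1,V_2,\dots$ is a sequence of stochastic matrices $P_n$ over $V_{n-1}\times V_n$, $n\geq1$. Its limit $\varprojlim P_n$ is the set of sequences $p=(p_n)_{n\geq0}$ of probability vectors $p_n\in\mathbb R^{V_n}$ such that $p_{n-1}=P_np_n$ for all $n\geq1$. It is convex, and compact in the product topology.

Given a Bratteli diagram with a potential $F$, put
\begin{equation}\label{AZ}
A(\beta)_{v,w}=\sum_{a:\,v\to w}e^{-\beta F(a)},\qquad
Z_w(\beta)=\sum_{\mu\in\mathcal P_w}e^{-\beta F(\mu)},
\end{equation}
where the first sum is over the arrows from $v$ to $w$, and $Z_{v_0}=1$. For $w\in V_n$ we have $Z_w(\beta)=\sum_{v\in V_{n-1}}Z_v(\beta)A(\beta)_{v,w}$, so
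\begin{equation}\label{Q}
Q_n(\beta)_{v,w}=\frac{Z_v(\beta)A(\beta)_{v,w}}{Z_w(\beta)},\qquad (v,w)\in V_{n-1}\times V_n,
\end{equation}
defines a stochastic system.

\begin{prop}\label{states}
$S^{\alpha^F}_\beta$ is affinely homeomorphic to $\varprojlim Q_n(\beta)$ for every $\beta\in\mathbb R$.
\end{prop}

\begin{proof}
It suffices to test \eqref{KMS} on a dense invariant $*$-subalgebra of analytic elements, cf. Proposition 5.3.7 in \cite{BR}, and we use $\bigcup_n\mathbb F_n$. On $\mathbb F_n$ the condition says that $x\mapsto\omega(xe^{\beta H_n})$ is a trace. Thus a state $\omega$ is $\beta$-KMS if and only if for each $n$
$$
\omega|_{\mathbb F_n}=\sum_{w\in V_n}p_n(w)\gamma_w
$$
for some probability vector $p_n$. Here $\gamma_w$ is the state of $\mathbb F_n$ supported on $M_w$ and given there by $\gamma_w(E_{\mu,\nu})=\delta_{\mu,\nu}e^{-\beta F(\mu)}/Z_w(\beta)$. Necessarily $p_n(w)$ is the value of $\omega$ on the unit of $M_w$. By \eqref{embed},
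$$
\gamma_w|_{\mathbb F_{n-1}}=\sum_{v\in V_{n-1}}Q_n(\beta)_{v,w}\gamma_v .
$$
The states $\sum_wp_n(w)\gamma_w$ are therefore the restrictions of one state of $AF(\Br)$ exactly when $p_{n-1}=Q_n(\beta)p_n$ for all $n$. So $\omega\mapsto(p_n)$ is a continuous affine bijection between compact sets.
\end{proof}

\begin{lemma}\label{perturb}
Let $\{P_n\}$ and $\{Q_n\}$ be stochastic systems over the same sets, with $\sum_n\|P_n-Q_n\|<\infty$. Then $\varprojlim P_n$ and $\varprojlim Q_n$ are affinely homeomorphic.
\end{lemma}

\begin{proof}
Put $\epsilon_n=\sum_{j>n}\|P_j-Q_j\|$. Let $p\in\varprojlim P_n$ and fix $n$. The probability vectors $y_m=Q_{n+1}\cdots Q_mp_m$, $m\geq n$, satisfy $y_n=p_n$ and
$$
\|y_{m+1}-y_m\|=\|Q_{n+1}\cdots Q_m(Q_{m+1}-P_{m+1})p_{m+1}\|\leq\|Q_{m+1}-P_{m+1}\|.
$$
Hence they converge, uniformly in $p$, to a vector $(Tp)_n$ with $\|(Tp)_n-p_n\|\leq\epsilon_n$. This defines a continuous affine map $T:\varprojlim P_n\to\varprojlim Q_n$. Let $T'$ be the map obtained by exchanging the two systems, and put $p'=T'Tp$. For all $m\geq n$,
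$$
\|p'_n-p_n\|=\|P_{n+1}\cdots P_m(p'_m-p_m)\|\leq2\epsilon_m .
$$
Since $\epsilon_m\to0$, the map $T'T$ is the identity. By symmetry so is $TT'$.
\end{proof}

\section{Realization on a UHF algebra}

Bernstein's theorem, Theorem 1.1.1 in \cite{Lo}, states that for a continuous function $f:[0,1]\to\mathbb R$ the polynomials
$$
\sum_{j=0}^m\binom mj f(j/m)\,t^j(1-t)^{m-j}
$$
converge to $f(t)$ uniformly on $[0,1]$ as $m\to\infty$. We use it to build one level of a diagram.

\begin{lemma}\label{bernstein}
Let $V$ and $W$ be non-empty finite sets, $C\subseteq\mathbb R\setminus\{0\}$ a compact set and $\epsilon>0$. For $(v,w)\in V\times W$ let $u_{v,w}:C\to[0,\infty)$ be continuous. For every sufficiently large integer $D$ there are arrows from $V$ to $W$, an integer-valued potential $F$ on them, and a function $h:C\to(0,\infty)$ such that
\begin{enumerate}
\item[1)] the number of arrows from $v$ to $w$ is a number $N_v\geq1$ which does not depend on $w$, and $\sum_{v\in V}N_v=D$;
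\item[2)] $|h(\beta)A(\beta)_{v,w}-u_{v,w}(\beta)|\leq\epsilon$ for all $v,w$ and all $\beta\in C$, with $A(\beta)$ as in \eqref{AZ}.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t(\beta)=e^{-\beta}/(1+e^{-\beta})$ maps $C$ homeomorphically onto a compact subset of $[0,1]$ which does not contain $t(0)=1/2$. We can therefore choose continuous functions $f_{v,w}:[0,1]\to[0,\infty)$ with
$$
f_{v,w}(1/2)=1\qquad\text{and}\qquad f_{v,w}(t(\beta))=u_{v,w}(\beta),\quad\beta\in C.
$$
The value at $t(\beta)$ of the $m$'th Bernstein polynomial of $f_{v,w}$ is
$$
b_{v,w}(\beta)=(1+e^{-\beta})^{-m}\sum_{j=0}^m\binom mj f_{v,w}(j/m)\,e^{-j\beta}.
$$
As $m\to\infty$ we have $b_{v,w}(0)\to1$, and $b_{v,w}\to u_{v,w}$ uniformly on $C$. Fix $m$ so large that, for all $v,w$, the function $b_{v,w}/b_{v,w}(0)$ is defined and within $\epsilon/2$ of $u_{v,w}$ on $C$. It has the form
\begin{equation}\label{normalized}
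\frac{b_{v,w}(\beta)}{b_{v,w}(0)}=h_0(\beta)\sum_{j=0}^mc^{v,w}_je^{-j\beta},
\qquad h_0(\beta)=\Big(\frac2{1+e^{-\beta}}\Big)^m,
\end{equation}
with $c^{v,w}_j\geq0$. Taking $\beta=0$ shows that $\sum_jc_j^{v,w}=1$.

Let $r=\#V$ and $D\geq r$. Round $D/r$ up or down to get integers $N_v\geq1$, $v\in V$, with sum $D$. For each pair $v,w$, round the numbers $N_vc_j^{v,w}$ up or down to get integers $n_j^{v,w}\geq0$ with $\sum_jn^{v,w}_j=N_v$. For $j=0,\dots,m$ draw $n_j^{v,w}$ arrows of potential $j$ from $v$ to $w$. Then 1) holds. With $h=(r/D)h_0$ we have
$$
h(\beta)A(\beta)_{v,w}=h_0(\beta)\sum_{j=0}^m\frac rD\,n_j^{v,w}e^{-j\beta},
\qquad\Big|\frac rD\,n^{v,w}_j-c^{v,w}_j\Big|\leq\frac{2r}D .
$$
Since $m$ is fixed, this converges to \eqref{normalized} uniformly on $C$ as $D\to\infty$. So 2) holds for all large $D$.
\end{proof}

\begin{thm}\label{realize}
Let $U$ be a UHF algebra. For each $\beta\neq0$ let $\{P_n(\beta)\}$ be a stochastic system over fixed sets $V_0,V_1,\dots$, and assume that $\beta\mapsto P_n(\beta)$ is continuous on $\mathbb R\setminus\{0\}$ for every $n$. Then $U$ admits a $2\pi$-periodic generalized gauge action $\alpha$ such that $S^\alpha_\beta$ is affinely homeomorphic to $\varprojlim P_n(\beta)$ for all $\beta\neq0$.
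\end{thm}

\begin{proof}
Write $U=\bigotimes_iM_{d_i}(\mathbb C)$ with $d_i\geq2$, and put $C_n=\{\beta:1/n\leq|\beta|\leq n\}$. We construct a diagram with levels $V_n$ and a potential $F$ one level at a time, along with integers $0=i_0<i_1<\cdots$.

Suppose that this is done down to $V_{n-1}$. The strictly positive continuous functions $Z_v$, $v\in V_{n-1}$, are then determined. Apply Lemma \ref{bernstein} to $V_{n-1}$, $V_n$ and $C_n$ with
$$
u_{v,w}(\beta)=P_n(\beta)_{v,w}/Z_v(\beta),
$$
and with $\epsilon$ so small that $\epsilon\sum_{v\in V_{n-1}}Z_v\leq2^{-n}$ on $C_n$. As every large $D$ is allowed, we may take $D=d_{i_{n-1}+1}\cdots d_{i_n}$ for some $i_n>i_{n-1}$. This gives the arrows from $V_{n-1}$ to $V_n$ and the potential on them. By Lemma \ref{uhf} the resulting diagram $\Br$ has $AF(\Br)\simeq U$. Let $\alpha$ be the flow on $U$ which corresponds to $\alpha^F$. It is $2\pi$-periodic because $F$ takes integer values.

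Let $\beta\in C_n$ and $w\in V_n$. By 2) in Lemma \ref{bernstein}, the positive vector
$$
x=\big(h(\beta)Z_v(\beta)A(\beta)_{v,w}\big)_{v\in V_{n-1}}
$$
is within $2^{-n}$ of the $w$'th column of $P_n(\beta)$, which has norm $1$. By \eqref{Q} the $w$'th column of $Q_n(\beta)$ is $x/\|x\|$, and its distance to $x$ is $\big|1-\|x\|\big|\leq2^{-n}$. Hence
$$
\|P_n(\beta)-Q_n(\beta)\|\leq2^{1-n},\qquad\beta\in C_n .
$$
Every $\beta\neq0$ lies in $C_n$ for all large $n$, so Lemma \ref{perturb} and Proposition \ref{states} complete the proof.
\end{proof}

\section{Variation of the KMS simplexes}\label{variation}

For $k\geq1$ let $X_k$ be the star formed by $k+2$ copies of $[0,1]$ joined at $0$. Removing the centre leaves $k+2$ components and removing any other point leaves at most two, so no two of these stars are homeomorphic. Enumerate the rationals as $q_1,q_2,\dots$, put $J_\beta=\{k:q_k<\beta\}$, and let
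$$
K_\beta=\{\infty\}\cup\bigsqcup_{k\in J_\beta}X_k
$$
be the one-point compactification of the disjoint union. Write $M(K_\beta)$ for the set of Borel probability measures on $K_\beta$, with the weak* topology.

\begin{lemma}\label{stars}
There are stochastic systems $\{P_n(\beta)\}$ over fixed sets, with each $P_n(\beta)$ continuous in $\beta$, such that $\varprojlim P_n(\beta)$ is affinely homeomorphic to $M(K_\beta)$ for all $\beta\in\mathbb R$.
\end{lemma}

\begin{proof}
We first describe the measures on a single star. Cut each leg of $X_k$ into $2^n$ equal segments and let $W_{k,n}$ be the set of their endpoints. For $v\in W_{k,n}$ let $\varphi_{n,v}$ be the function on $X_k$ which is affine on each segment, equals $1$ at $v$ and vanishes on the rest of $W_{k,n}$. These functions form a partition of unity, so $(R_{k,n})_{v,w}=\varphi_{n-1,v}(w)$ defines a stochastic matrix over $W_{k,n-1}\times W_{k,n}$. Moreover
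$$
\varphi_{n-1,v}=\sum_{w\in W_{k,n}}(R_{k,n})_{v,w}\,\varphi_{n,w}.
$$
A sequence of non-negative vectors $(x_n)_{n\geq k}$ with $x_{n-1}=R_{k,n}x_n$ is therefore the same as a positive linear functional $\varphi_{n,v}\mapsto x_n(v)$ on the span of all these functions. The span contains $1$ and is dense in $C(X_k,\mathbb R)$. By the Riesz representation theorem such sequences correspond bijectively to the finite positive measures $\lambda$ on $X_k$, through $x_n(v)=\int\varphi_{n,v}\,d\lambda$.

Now set $V_0=\{*\}$, $V_n=\{*\}\sqcup W_{1,n}\sqcup\dots\sqcup W_{n,n}$ and
\begin{equation}\label{ramp}
g_{k,n}(\beta)=\min\big\{1,\ n\max\{0,\beta-q_k\}\big\}.
\end{equation}
For $k<n$ let the block of $P_n(\beta)$ over $W_{k,n-1}\times W_{k,n}$ be $g_{k,n}(\beta)R_{k,n}$. Let all other entries outside the row $*$ be $0$, and fill in the row $*$ so that each column sums to $1$. The matrix $P_n(\beta)$ is stochastic and continuous in $\beta$.

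Fix $\beta$. The $*$-coordinate of a probability vector is determined by the other coordinates. An element $p$ of $\varprojlim P_n(\beta)$ is thus the same as a family of non-negative vectors $p_{k,n}\in\mathbb R^{W_{k,n}}$, $1\leq k\leq n$, such that
\begin{equation}\label{conditions}
p_{k,n-1}=g_{k,n}(\beta)R_{k,n}p_{k,n}\quad(k<n),\qquad\quad
\sum_{k\leq n}\|p_{k,n}\|\leq1\quad(n\geq1).
\end{equation}
If $k\notin J_\beta$, the first condition says that $p_{k,n}=0$ for all $n$. If $k\in J_\beta$, the numbers $G_{k,n}=\prod_{j>n}g_{k,j}(\beta)$ lie in $(0,1]$ and equal $1$ for large $n$. The first condition then says that the vectors $x_n=p_{k,n}/G_{k,n}$ satisfy $x_{n-1}=R_{k,n}x_n$, that is,
\begin{equation}\label{measure}
p_{k,n}(v)=G_{k,n}\int_{X_k}\varphi_{n,v}\,d\lambda_k
\end{equation}
for a unique finite positive measure $\lambda_k$ on $X_k$. Since $\|p_{k,n}\|=G_{k,n}\lambda_k(X_k)$ increases to $\lambda_k(X_k)$, the second condition in \eqref{conditions} is equivalent to $\sum_{k\in J_\beta}\lambda_k(X_k)\leq1$. This means that the $\lambda_k$ are the restrictions of a unique $\lambda\in M(K_\beta)$, the remaining mass being placed at $\infty$.

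Thus \eqref{measure} defines an affine bijection $\lambda\mapsto p$ from $M(K_\beta)$ onto $\varprojlim P_n(\beta)$. It is continuous because $\varphi_{n,v}$, extended by $0$, is continuous on $K_\beta$. By compactness it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{realize} and Lemma \ref{stars} give a generalized gauge action $\alpha$ on $U$ such that $S^\alpha_\beta$ is affinely homeomorphic to $M(K_\beta)$ for all $\beta\neq0$. This is a Bauer simplex with extreme boundary homeomorphic to $K_\beta$, and it is infinite dimensional since $K_\beta$ is infinite. The set $S^\alpha_0$ consists of the unique trace state of $U$, so it differs from all the others.

Suppose that $S^\alpha_\beta$ and $S^\alpha_{\beta'}$ are affinely homeomorphic, where $\beta,\beta'\neq0$. Then $K_\beta$ and $K_{\beta'}$ are homeomorphic. The connected components of $K_\beta$ are $\{\infty\}$ and the stars $X_k$, $k\in J_\beta$, and hence $J_\beta=J_{\beta'}$. The same rationals lie below $\beta$ and $\beta'$, so $\beta=\beta'$.
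\end{proof}

\section{Other fields of KMS states}\label{faces}

The matrices \eqref{Q} are continuous in $\beta$, so Proposition \ref{states} and Theorem \ref{realize} have the following immediate consequence. Theorem 5.5 in \cite{Th1} is the corresponding statement for the cones generated by the simplexes.

\begin{cor}
Let $\sigma$ be a generalized gauge action on a unital AF algebra. Every UHF algebra admits a generalized gauge action $\alpha$ such that $S^\alpha_\beta$ is affinely homeomorphic to $S^\sigma_\beta$ for all $\beta\neq0$.
\end{cor}

The stars can also be replaced by arbitrary simplexes. For this we use the theorem of Lazar and Lindenstrauss, \cite[Section 5]{LL}, that every non-empty metrizable Choquet simplex is the projective limit of a sequence of finite dimensional simplexes with affine connecting maps; in other words, it is the limit of a stochastic system. The next result contains Corollary 5.7 of \cite{Th1}, and on passing to cones also Theorem 5.6 there.

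\begin{thm}
Let $I_0=\mathbb R,I_1,I_2,\dots$ be intervals, possibly empty, and let $S_0,S_1,\dots$ be non-empty metrizable Choquet simplexes. Every UHF algebra admits a generalized gauge action $\alpha$ such that the following holds for each $\beta\neq0$.
\begin{itemize}
\item For each $k$ with $\beta\in I_k$ there is a closed face $F_k$ of $S^\alpha_\beta$ which is affinely homeomorphic to $S_k$.
\item Each $\omega\in S^\alpha_\beta$ is in exactly one way a norm-convergent sum $\sum_{k:\,\beta\in I_k}\omega_k$ with $\omega_k\in\mathbb R^+F_k$.
\end{itemize}
\end{thm}

\begin{proof}
Write $S_k=\varprojlim_nR_{k,n}$ over sets $W_{k,n}$, and fix a point $(o_n)$ of $S_0$. For $x\in\mathbb R^+S_k$ let $|x|$ be the common norm of the vectors $x_n$. Choose continuous functions $g_{k,n}:\mathbb R\to[0,1]$ such that for each $k$ and $\beta$ we have $g_{k,n}(\beta)=1_{I_k}(\beta)$ for all large $n$. Formula \eqref{ramp} shows how to do this for an open half-line, and reflections, complements and products give all intervals. We take $g_{0,n}=1$, and $g_{k,n}=0$ when $1\leq n\leq k$. Put $V_n=W_{0,n}\sqcup\dots\sqcup W_{n,n}$ and define $P_n(\beta)$ on the basis vectors $\delta_w$, $w\in W_{k,n}$, by
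$$
P_n(\beta)\delta_w=g_{k,n}(\beta)R_{k,n}\delta_w+(1-g_{k,n}(\beta))\,o_{n-1}.
$$
Take $\alpha$ from Theorem \ref{realize}, fix $\beta\neq0$, and identify $S^\alpha_\beta$ with $\varprojlim P_n(\beta)$.

When $\beta\in I_k$, put $G_{k,n}=\prod_{j>n}g_{k,j}(\beta)$. This is $0$ for $n<k$ and $1$ for large $n$. Define
$$
\iota_k(x)_n=G_{k,n}x_n+(1-G_{k,n})|x|\,o_n,\qquad x\in\mathbb R^+S_k .
$$
Since $G_{k,n-1}=g_{k,n}(\beta)G_{k,n}$, we have $P_n(\beta)\iota_k(x)_n=\iota_k(x)_{n-1}$. So $\iota_k$ restricts to an affine homeomorphism of $S_k$ onto a closed convex subset $F_k$ of $S^\alpha_\beta$.

Let $p\in S^\alpha_\beta$ and $k\geq1$. The $W_{k,n}$-components of $p$ satisfy the first condition in \eqref{conditions}. They therefore vanish if $\beta\notin I_k$, and otherwise they agree with those of $\iota_k(x^k)$ for a unique $x^k\in\mathbb R^+S_k$. From now on all sums are over indices with $\beta\in I_k$. We have $\sum_{k\geq1}|x^k|\leq1$. The remainder $x^0=p-\sum_{k\geq1}\iota_k(x^k)$ is supported on the sets $W_{0,n}$ and satisfies $x^0_{n-1}=R_{0,n}x^0_n$. Furthermore
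$$
x^0_m\geq-\rho_mo_m,\qquad\text{where}\quad\rho_m=\sum_{k\geq1}(1-G_{k,m})|x^k|.
$$
Applying the matrices $R_{0,j}$ gives $x^0_n\geq-\rho_mo_n$ for all $m\geq n$, and $\rho_m\to0$ by dominated convergence. Hence $x^0\in\mathbb R^+S_0$, and $p=\sum_{k\geq0}\iota_k(x^k)$.

The terms of this sum are positive functionals of norms $|x^k|$, and $\sum_k|x^k|=1$, so it converges in norm. It is unique because for $k\geq1$ only the $k$'th term contributes to the $W_{k,n}$-components. Finally, $p\mapsto|x^k|$ is an affine function with values in $[0,1]$, and $F_k$ is the set where it equals $1$. So $F_k$ is a face.
\end{proof}

\end{document}
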